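# Hyperfine-induced quadrupole coupling and drive-independent nuclear spin relaxation in the optical excited state of the nitrogen-vacancy center

Claude

*Autonomous unpublished manuscript*

## Abstract

Resonant optical readout of the nitrogen-vacancy (NV) center in diamond flips the $^{14}$N spin by $\Delta m_I=\pm2$. This has been attributed to an orbital-dependent quadrupole coupling of about 8 kHz, acting over an orbital coherence time. We show that the hyperfine interaction generates a second coupling of the same form, and we derive it in closed form as a function of strain. It is usually the larger of the two, reaches 290 kHz at high strain, and has a double zero on the lower orbital branch at an orbital splitting of 3.9 GHz. We then solve the resulting master equation exactly. At zero magnetic field, the nuclear transition probabilities of a complete readout are independent of laser power, detuning, pulse shape and spectral diffusion, and they contain no phenomenological coherence time. Driving both orbital branches in a prescribed ratio reduces the double-quantum error from quadratic to linear in the photon number. The solution also shows that the published spin Hamiltonian does not account for the size of the flip probabilities measured so far.

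## I. Introduction

The $^{14}$N nucleus of the NV center is a built-in quantum memory [1]. At cryogenic temperatures the electron spin is read out by cycling a narrow optical transition to the $|^3E\rangle$ state [2], and the memory must survive these cycles. Monge *et al.* found that at low magnetic field such cycling causes both $\Delta m_I=\pm1$ and $\Delta m_I=\pm2$ transitions [3].

Thiering and Gali [4] derived the orbital-dependent nuclear terms of the $|^3E\rangle$ Hamiltonian and computed them from first principles. They assigned the single-quantum flips to the transverse hyperfine coupling and the double-quantum flips to a quadrupole term $P_2=8.2$ kHz. Their estimate of the latter restarts a Rabi oscillation after a heuristic time $T_2^*=4\pm2\ \mu$s.

Several related ideas are known. Second-order hyperfine coupling in a nondegenerate electronic level mimics a quadrupole interaction, which is the pseudoquadrupole effect of rare-earth ions [5]. Hyperfine-mediated and direct couplings of the nucleus to strain can compete in the NV ground state [6]. Nuclear decoherence caused by the random timing of optical cycles has been treated with fluctuator models [7] and perturbative master equations [8]. The excited-state flip-flop has been used for Raman control of $^{14}$N [9], and optically modulated field gradients have been proposed for nuclear control [10]. To our knowledge, the pseudoquadrupole contribution to double-quantum flips in $|^3E\rangle$ has not been derived.

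Here we derive that contribution and show that it usually exceeds $P_2$. We replace the heuristic estimate of Ref. [4] by an exact solution for an arbitrary optical drive. Finally, we show how to cancel the coherent part of the double-quantum channel without a magnetic field.

## II. Methods

We use the $|^3E\rangle$ Hamiltonian of Refs. [1, 4] and set $\hbar=1$. The Pauli matrices $\sigma_i$ act on the orbitals $|x\rangle,|y\rangle$. We rotate the frame about the NV axis so that strain is diagonal and the laser drives orbital $|x\rangle$. Then

$$
\begin{aligned}
H={}&DS_z^2-\lambda\sigma_yS_z+\delta\sigma_z+PI_z^2+A_\parallel S_zI_z+A(S_xI_x+S_yI_y)\\
&+D_2\,O(S,S)+A_2\,O(S,I)+P_2\,O(I,I)+H_{\rm trig},
\end{aligned}\tag{1}
$$

where $O(U,V)=\sigma_z(U_yV_y-U_xV_x)-\sigma_x(U_xV_y+U_yV_x)$.

The strain $\delta$ carries a sign. Positive $\delta$ means that the upper branch $E_x$ is driven, and negative $\delta$ the lower branch $E_y$. The orbital splitting is $2|\delta|$. The trigonal terms $D_1$, $A_1$ and $P_1$ are collected in $H_{\rm trig}$, the only part whose form depends on the frame. As in Ref. [4], we omit the orbital hyperfine term, which strain quenches.

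All parameters are taken from Ref. [4], with measured values used where they exist:

- Electronic: $\lambda=5.3$ GHz, $D=1.42$ GHz, $D_2=0.775$ GHz, $\sqrt2D_1=0.2$ GHz, and radiative lifetime $1/\Gamma=12$ ns.
- Hyperfine: $A\equiv A_\perp^{(e)}=23$ MHz [11], $A_\parallel=40$ MHz, $A_2=-44$ kHz.
- Quadrupole: $P=-3.8$ MHz, $P_1=10.4$ kHz, $P_2=8.2$ kHz.
- Ground state: $r\equiv A_\perp^{(g)}/D^{(g)}=-9.4\times10^{-4}$.

Frequencies are multiplied by $2\pi$ when compared with rates.

We assume that the gaps between the driven level and the other five fine-structure levels are large compared with the hyperfine couplings, $D_1$, $\Gamma$, the optical Rabi frequency and the laser detuning. This excludes vanishing strain and the vicinity of level anticrossings. All results are analytic, and the numbers are evaluations of the stated formulas.

## III. Results

### A. Effective quadrupole interaction under strain

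Start from $|m_S,m_I\rangle=|0,+1\rangle$ in the excited state. A virtual flip-flop leads to $|+1,0\rangle$. The spin-spin term $D_2$ converts this to $|-1,0\rangle$, and a second flip-flop ends in $|0,-1\rangle$. The nucleus has changed by two quanta without any help from its quadrupole moment.

The nuclear Hamiltonian of the driven level therefore contains a term $Q(I_y^2-I_x^2)$ with $Q\neq P_2$. To second order in the hyperfine coupling, and to all orders in $\lambda$, $D$, $D_2$ and $\delta$, we find (Appendix A)

$$
\boxed{Q=P_2+\frac{A^2D_2\,(\lambda-D+2\delta)^2}{N_+N_-}-AA_2(\lambda-D+2\delta)\Big(\frac1{N_+}+\frac1{N_-}\Big)}\tag{2}
$$

with

$$
N_\pm=(\lambda-D)^2+2(D\pm D_2)(\lambda-D+\delta).\tag{3}
$$

Reference [4] retains only the first term. The zeros of $N_\pm$, at $\delta=-7.3$ and $-15.6$ GHz, are the two known anticrossings of the lower branch [1]. Corrections from $H_{\rm trig}$ are given in Appendix B.

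Equation (2) has three consequences.

*The hyperfine term usually dominates.* As $\delta\to0$ it is 9.6 kHz, already larger than $P_2$. On the upper branch $Q=36$ kHz at $\delta=2$ GHz and 55 kHz at $\delta=4$ GHz. Short-time flip probabilities scale as $Q^2$, so they are 20 and 45 times larger than $P_2$ alone would give. At high strain the hyperfine term tends to $A^2D_2/(D^2-D_2^2)=290$ kHz.

*The two mechanisms do not cancel.* For $\delta>-7.3$ GHz the second term is positive, as is the computed $P_2$. Without $H_{\rm trig}$, the inequality $Q\ge0$ holds in this range to all orders in the hyperfine coupling, provided $D_2>0$ and $P_2D_2\ge A_2^2$.

*One strain isolates the true quadrupole coupling.* Both hyperfine terms vanish at

$$
\delta_*=-\tfrac12(\lambda-D)=-1.94\ \text{GHz}.\tag{4}
$$

At this strain the virtual intermediate state has no overlap with $|A_1\rangle$ or $|A_2\rangle$, the only states on which $D_2$ acts. The zero persists to all orders in $A$, with a shift of about 2 MHz. The $D_1$ correction to $Q$ there is below 0.07 kHz. A measurement at $\delta_*$ would thus test the first-principles value of $P_2$ directly.

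### B. Evolution of the $^{14}$N spin under resonant illumination

The laser cycles the electron between the $m_S=0$ ground level $|g\rangle$ and the driven level $|e\rangle$. Cycling ends when a decay shelves the electron in $m_S=\pm1$. The shelving rate is the nuclear operator (Appendix C)

$$
\Lambda=\ell+s_+I_y^2+s_-I_x^2.\tag{5}
$$

The rate $\ell$ comes from $D_1$ and conserves the nuclear state. The rates $s_\pm$ come from the hyperfine flip-flop and change $m_I$ by one.

Let $\rho$ be the unnormalized density operator of the two bright levels and the nucleus, and let $\Pi=|e\rangle\langle e|$. At zero field,

$$
\dot\rho=\mathcal L_t\rho-i[P^{(g)}I_z^2,\rho]-i\big(K\Pi\rho-\rho\,\Pi K^\dagger\big),\qquad
K=P'I_z^2+Q(I_y^2-I_x^2)-\tfrac i2\Lambda.\tag{6}
$$

Here $P'$ is the change of the axial quadrupole constant on excitation. The generator $\mathcal L_t$ is an arbitrary time-dependent Lindbladian acting on the electron alone. It includes the laser, decay back to $|g\rangle$, optical dephasing and any realization of spectral diffusion.

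Suppose that illumination continues until the center is dark. Equation (6) then gives, exactly and for every $\mathcal L_t$ (Appendix D),

$$
\boxed{\begin{aligned}
p_1\equiv p(\pm1\to0)&=\frac12\Big(\frac{s_+}{\ell+s_+}+\frac{s_-}{\ell+s_-}\Big),\\
p(0\to+1)=p(0\to-1)&=\frac12\,\frac{s_++s_-}{\ell+s_++s_-},\\
p_2\equiv p(\pm1\to\mp1)&=\frac{1-p_1}{2}-\frac{\ell\,\bar\ell}{2(\bar\ell^{\,2}+4Q^2)},
\end{aligned}}\tag{7}
$$

where $\bar\ell=\ell+(s_++s_-)/2$.

The drive drops out because nuclear rotation and shelving both proceed only while the electron is excited. For $s_\pm\ll\ell$ the mean number of emitted photons is $n=\Gamma/\ell$, and

$$
p_2=\frac12\,\frac{(2nQ/\Gamma)^2}{1+(2nQ/\Gamma)^2}.\tag{8}
$$

The error grows as $n^2$ before it saturates. Lowering the laser power does not reduce it.

Orbital relaxation does not restart the nuclear rotation. A phonon-induced hop to the other branch changes $Q$ only until the next emission. For a hopping rate $k$, Appendix D shows that the other branch enters with a weight of at most $k/\Gamma$. This is 0.3% for the orbital relaxation time of 4 $\mu$s adopted in Ref. [4].

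A weak axial magnetic field adds terms proportional to $I_z$ in both levels, and the outcome then depends on the drive. For every drive, duration and such field, the shelved populations still obey

$$
\frac{p(\pm1\to\mp1)}{p(\pm1\to\pm1)}\le\frac{4Q^2+(s_+-s_-)^2/4}{\bar\ell^{\,2}}.\tag{9}
$$

Appendix E gives the full field dependence for incoherent pumping.

### C. Spin-flip probabilities and comparison with experiment

Table I evaluates Eqs. (2) and (7).

**Table I.** Coupling $Q$, photon number $n=\Gamma/\ell$ and flip probabilities for a complete readout at zero field. The last column uses $P_2$ in place of $Q$. Only radiative shelving is included, with $\cos^2\xi=1/2$ in Eq. (C2).

| $\delta$ (GHz) | $Q$ (kHz) | $n$ | $p_1$ | $p_2$ | $p_2$ with $P_2$ only |
|---|---|---|---|---|---|
| −4 | 39.8 | 40 | 0.010 | 0.027 | 0.0012 |
| −3 | 14.0 | 75 | 0.009 | 0.012 | 0.004 |
| −1.94 | 8.2 | 135 | 0.008 | 0.013 | 0.013 |
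| −1 | 11.2 | 220 | 0.008 | 0.060 | 0.035 |
| +1 | 26.8 | 620 | 0.014 | 0.42 | 0.18 |
| +2 | 36.3 | 940 | 0.025 | 0.47 | 0.27 |
| +4 | 55.1 | 1200 | 0.054 | 0.47 | 0.32 |

Any further process that ends the cycling and conserves the nuclear state simply adds to $\ell$. An example is a readout stopped at the first detected photon [12]. With detection efficiency $\eta$ and no switching delay, $\ell\to\ell+\eta\Gamma$.

For $\eta=0.05$ and $\delta=+2$ GHz this gives $p_2=5.7\times10^{-3}$ and $p_1=5.4\times10^{-4}$. With $P_2$ alone one would obtain $p_2=2.9\times10^{-4}$. The hyperfine-induced coupling therefore changes which error dominates.

We now turn to the experiment of Ref. [3]. Like Ref. [4], we take its optical and nuclear data to describe the same center. Reference [4] reads off gaps of 2.35, 7.6 and 10.6 GHz from the driven level. At $\delta=-2.0$ GHz, Eq. (1) gives 2.20 and 2.30 GHz for the $E_{1,2}$ pair, and 7.59 and 10.59 GHz for $A_1$ and $A_2$. These gaps place the center almost exactly at $\delta_*$, so neglecting the hyperfine-induced coupling happened to be harmless in that case.

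The photon number, however, does matter. The $E_y$ fluorescence decays in $\tau_d=3.11(8)\ \mu$s [3]. The steady excited fraction of a continuously driven two-level system is at most $1/2$. Hence $\bar\ell\ge2/\tau_d$, and at most about 130 photons are emitted on average. This agrees with Table I, but it is far below the 1600 cycles assumed in Ref. [4].

With 130 photons, Eq. (7) gives $p_1\approx0.008$ and $p_2\approx0.012$. The experimental values quoted in Ref. [4] are 0.16(3) and 0.18(3). By Eq. (9), the central values require $Q\gtrsim27$ kHz for any drive and any weak axial field. This exceeds every computed value of $P_2$, which ranges from 8.2 to 16.6 kHz [4].

Equation (2) reaches 27 kHz near $\delta=-3.7$ GHz, but that strain is inconsistent with the quoted gaps, and $p_1$ would remain unexplained. We therefore do not claim to explain this measurement. The agreement reported in Ref. [4] does not survive the inclusion of shelving, and the discrepancy points to a process outside Eq. (6) or to the interpretation of the data.

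### D. Cancellation of the double-quantum channel

The orbitals of the two branches differ by a $90^\circ$ rotation, which reverses the sign of $I_y^2-I_x^2$. In a common frame their couplings are

$$
Q_a=Q(+|\delta|),\qquad Q_b=-Q(-|\delta|).
$$

By Sec. III A, these have opposite signs at every strain below the first anticrossing. The two cycling transitions rotate the nucleus in opposite directions.

Pump both transitions incoherently, with steady excited populations in the ratio

$$
f_a:f_b=|Q_b|:|Q_a|.\tag{10}
$$

Neglecting $s_\pm$ against $\ell$, we prove in Appendix E that

$$
p_2\le\frac{2n\,|Q_aQ_b|}{\Gamma^2}\Big(1+\frac{4\max_jQ_j^2}{\Gamma^2}\Big).\tag{11}
$$

The error is now linear in $n$, whereas Eq. (8) is quadratic.

For $|\delta|=2$ GHz the required ratio is $1:4.4$, which gives $n\approx155$ and $p_2\le5.3\times10^{-4}$. Driving the lower branch alone gives $p_2\approx0.012$ with fewer photons, and driving the upper branch alone gives 0.47. The single-quantum channel is not cancelled and becomes the leading error.

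## IV. Conclusions

(i) The double-quantum coupling of $^{14}$N in $|^3E\rangle$ is given by Eq. (2). At most strains it is mainly of hyperfine origin, and at $\delta_*$ it reduces to the true quadrupole term. The same formula applies to an on-axis spin-1 nucleus in any defect described by Eq. (1).

(ii) At zero field, the nuclear transition probabilities of a complete readout are given by Eq. (7). They do not depend on the optical drive, and orbital relaxation has little effect on them.

(iii) A balanced drive of both orbital branches removes the coherent accumulation of the double-quantum error.

(iv) The probabilities measured in Ref. [3] are more than ten times larger than this theory predicts, and their origin remains open. A power-dependent measurement at zero field would be informative, since any power dependence after complete shelving signals physics beyond Eq. (6).

## Data statement

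No experimental or simulated data were generated for this work.

## Appendix A: Reduction of the spin Hamiltonian to two blocks

For both spins we use the Cartesian states $|X\rangle,|Y\rangle,|Z\rangle$, in which $(S_a)_{bc}=-i\epsilon_{abc}$. Here $|Z\rangle=|0\rangle$ and $|\pm1\rangle=\mp(|X\rangle\pm i|Y\rangle)/\sqrt2$. In particular,

$$
S_x|Z\rangle=-i|Y\rangle,\qquad S_y|Z\rangle=i|X\rangle,\qquad S_a^2=1-|a\rangle\langle a|.
$$

Let $\tau_i$ be Pauli matrices on $\{|X\rangle,|Y\rangle\}$. Then $S_z=\tau_y$ and $O(S,S)=\sigma_z\tau_z+\sigma_x\tau_x$, and both operators annihilate $|Z\rangle$. The same relations hold for $I$.

We label states by orbital, electron spin and nuclear spin, in that order. Without $H_{\rm trig}$, Eq. (1) leaves each of the following sets invariant:

$$
\begin{aligned}
(+):&\quad |xZX\rangle,\ \ |yZY\rangle,\ \ |xXZ\rangle,\ \ |yYZ\rangle,\\
(-):&\quad |xZY\rangle,\ -|yZX\rangle,\ \ |xYZ\rangle,\ -|yXZ\rangle.
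\end{aligned}
$$

The $A_\parallel$ term vanishes on all eight states. Let $\zeta_i$ be Pauli matrices acting within the first pair and within the second pair of each set. The two blocks are $H_\pm=H_0\pm W$, with

$$
H_0=\begin{pmatrix}P+\delta\zeta_z&A\\A&D+\delta\zeta_z+\lambda\zeta_x\end{pmatrix},\qquad
W=\begin{pmatrix}P_2&A_2\\A_2&D_2\end{pmatrix}\otimes(1+\zeta_x).\tag{A1}
$$

Let $E_\pm$ be the eigenvalue that derives from the first state of each set. Since $I_y^2-I_x^2=|X\rangle\langle X|-|Y\rangle\langle Y|$, we have $2Q=E_+-E_-$.

**Second order.** Write $c=\lambda-D$, $u=2\delta$ and $a_\pm=D\pm D_2$. The lower diagonal block of $H_\pm$ is $h_\pm=a_\pm(1+\zeta_x)+c\zeta_x+\delta\zeta_z$. Its resolvent at the driven level is

$$
G_\pm=(\delta-h_\pm)^{-1}=\frac1{N_\pm}\begin{pmatrix}a_\pm-u&-(c+a_\pm)\\-(c+a_\pm)&a_\pm\end{pmatrix},\qquad N_\pm=c^2+a_\pm(2c+u).\tag{A2}
$$

We neglect $P$ in these GHz denominators. Denote the first column of $G_\pm$ by $(F_\pm,T_\pm)$.

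The first state couples to the lower block through the vector $A(1,0)\pm A_2(1,1)$. Dropping terms of order $A_2^2$ and $P_2^2$,

$$
E_\pm=\delta+P\pm P_2+A^2F_\pm\pm2AA_2(F_\pm+T_\pm).
$$

Equation (A2) gives

$$
F_+-F_-=\frac{(a_+-a_-)\,[c^2+u(2c+u)]}{N_+N_-}=\frac{2D_2(c+u)^2}{N_+N_-},\qquad F_\pm+T_\pm=-\frac{c+u}{N_\pm}.
$$

Substituting these into $2Q=E_+-E_-$ yields Eq. (2).

**Sign to all orders.** If $D_2>0$ and $P_2D_2\ge A_2^2$, both factors of $W$ are positive semidefinite. Thus $H_+\ge H_-$. By the min-max principle, the $j$th eigenvalue of $H_+$ is at least the $j$th eigenvalue of $H_-$.

Next, $\det(\delta-h_\pm)=-N_\pm$. When both $N_\pm>0$, each $h_\pm$ therefore has exactly one level below $\delta$. Under the gap assumption of Sec. II, $E_+$ and $E_-$ then occupy the same position in their ordered spectra. Hence $Q\ge0$.

**Zero to all orders.** Set $P_2=A_2=0$. We seek an eigenvector $(\phi,\chi)$ with $\chi=(1,-1)$. Since $(1+\zeta_x)\chi=0$, such a vector is annihilated by $W$ and is shared by both blocks. The eigenvalue equations are

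$$
A\phi=(E+c-\delta\zeta_z)\chi,\qquad (E-P-\delta\zeta_z)\phi=A\chi.
$$

For $E=(P-c)/2$ they reduce to the single condition $\delta^2-(c+P)^2/4=A^2$. For the negative root, this eigenvector is the driven level. Thus $Q=0$ exactly at $\delta=-\sqrt{(c+P)^2/4+A^2}$.

## Appendix B: Trigonal corrections

In the rotated frame the $D_1$ term is

$$
D_1\Big[\cos\xi\,\big(\sigma_z\{S_x,S_z\}-\sigma_x\{S_y,S_z\}\big)+\sin\xi\,\big(\sigma_x\{S_x,S_z\}+\sigma_z\{S_y,S_z\}\big)\Big],
$$

where $|\xi|$ is three times the rotation angle.

In the Cartesian basis the electronic Hamiltonian is real and the $S_i$ are imaginary. The first-order hyperfine shift therefore vanishes, and the second-order shift is a real symmetric quadratic form in $\mathbf b=(AI_x,AI_y,A_\parallel I_z)$. We can find this form by treating $\mathbf b$ as a classical field coupled to $\mathbf S$.

Define the electronic states $f_+=|xX\rangle$, $g_+=|yY\rangle$, $f_-=|xY\rangle$ and $g_-=-|yX\rangle$, and let $e_\pm=f_\pm-g_\pm$. Let $V$ be the sum of the $D_1$ term and $b_xS_x+b_yS_y$. Then

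$$
\begin{aligned}
V|xZ\rangle&=i(b_yf_+-b_xf_-)-D_1(e_+\cos\xi+e_-\sin\xi),\\
V|yZ\rangle&=-i(b_yg_-+b_xg_+)+D_1(e_-\cos\xi-e_+\sin\xi).
\end{aligned}\tag{B1}
$$

The components of $G_\pm e_\pm$ are

$$
\alpha_\pm=\frac{2a_\pm+c-u}{N_\pm},\qquad\beta_\pm=-\frac{2a_\pm+c}{N_\pm}.
$$

We abbreviate $w_\pm=F_\pm^2+T_\pm^2$, $\nu_\pm=\alpha_\pm-\beta_\pm$ and $\mu_\pm=\beta_\pm+\alpha_\mp$, and define

$$
m=D_1^2(\nu_+\cos^2\xi+\nu_-\sin^2\xi),\qquad
\varepsilon=D_1^2\big[(\alpha_+^2+\beta_+^2)\cos^2\xi+(\alpha_-^2+\beta_-^2)\sin^2\xi\big].
$$

Eliminating the $m_S=\pm1$ states gives the matrix $M(E)=V(E-h)^{-1}V$ on $\{|xZ\rangle,|yZ\rangle\}$, where $h=h_+\oplus h_-$. At $E=\delta$,

$$
\begin{aligned}
M_{xx}&=m+F_+b_y^2+F_-b_x^2,\qquad \partial_EM_{xx}=-\varepsilon-w_+b_y^2-w_-b_x^2,\\
M_{xy}&=D_1^2(\nu_+-\nu_-)\sin\xi\cos\xi-(T_+-T_-)b_xb_y+iD_1(\mu_+b_x\cos\xi+\mu_-b_y\sin\xi).
\end{aligned}
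$$

The fourth-order energy is $M_{xx}\,\partial_EM_{xx}+|M_{xy}|^2/u$. Its part of order $D_1^2b^2$ changes $Q$ by

$$
\Delta Q=\frac{A^2}{2}\Big[-m(w_+-w_-)-\varepsilon(F_+-F_-)+\frac{D_1^2}{u}\big(\mu_-^2\sin^2\xi-\mu_+^2\cos^2\xi\big)\Big].\tag{B2}
$$

It also adds the term

$$
\frac{A^2D_1^2\sin\xi\cos\xi}{u}\big[\mu_+\mu_--(\nu_+-\nu_-)(T_+-T_-)\big]\{I_x,I_y\},
$$

which to first order only rotates the transverse axes.

At $\delta_*$ we have $F_\pm=-T_\pm=1/c$ and $\mu_\pm=1/(\lambda\pm D_2)$. Therefore $|\Delta Q|\le A^2D_1^2/[2c(\lambda-D_2)^2]<0.07$ kHz. At $\delta=-4$ GHz, $\Delta Q\approx-3$ kHz. In the other rows of Table I its magnitude is below 0.5 kHz.

At first order in $D_1$ there is also a single-quantum term. Inserting $b_zS_z$ between two resolvents gives

$$
AA_\parallel D_1\big[(\alpha_+F_-+\beta_+T_-)\cos\xi\,\{I_x,I_z\}+(\alpha_-F_++\beta_-T_+)\sin\xi\,\{I_y,I_z\}\big].
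$$

Its amplitude is about 30 kHz at $\delta_*$ and 100 kHz at $\delta=-4$ GHz. Like the $P_1$ term, it is detuned by the axial quadrupole splitting, and both are omitted from Eq. (6).

For a combined amplitude $Q_1$ and weak continuous driving, we estimate a flip probability of $Q_1^2/[2(P^2+\Gamma^2/4)]$ per photon. This would raise $p_1$ in Table I by up to about one half. The omission is not justified if the laser is modulated at the quadrupole frequency, as in Ref. [10].

## Appendix C: Shelving operators

Emission from orbital $o=x,y$ is described by the operator $\sqrt\Gamma\langle o|$, which leaves both spins unchanged. To first order, the driven state with nuclear part $|\psi\rangle$ is $(1+GV)|xZ\rangle|\psi\rangle$. Here $G=G_+\oplus G_-$, and $b_{x,y}=AI_{x,y}$ in Eq. (B1).

The dressed $m_S=0$ ground state is $\big[|Z\rangle-ir(I_y|X\rangle-I_x|Y\rangle)\big]|\psi\rangle$. Projecting the emitted state on the dressed $m_S=\pm1$ ground states gives four nuclear jump operators, one for each orbital and final electron state:

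$$
\begin{aligned}
J_1&=\sqrt\Gamma\,[-D_1\alpha_+\cos\xi+i(AF_++r)I_y], &J_2&=\sqrt\Gamma\,[-D_1\beta_+\cos\xi+iAT_+I_y],\\
J_3&=\sqrt\Gamma\,[-D_1\alpha_-\sin\xi-i(AF_-+r)I_x], &J_4&=\sqrt\Gamma\,[-D_1\beta_-\sin\xi-iAT_-I_x].
\end{aligned}\tag{C1}
$$

The cross terms cancel in each $J_j^\dagger J_j$. The sum $\Lambda=\sum_jJ_j^\dagger J_j$ is Eq. (5), with

$$
\ell=\Gamma D_1^2\big[(\alpha_+^2+\beta_+^2)\cos^2\xi+(\alpha_-^2+\beta_-^2)\sin^2\xi\big],\qquad
s_\pm=\Gamma\big[(AF_\pm+r)^2+A^2T_\pm^2\big].\tag{C2}
$$

After shelving, the axial ground-state hyperfine field preserves $m_I$.

We have left out intersystem crossing from the admixed $m_S=\pm1$ components. Its largest rate is about $1.2\,\Gamma$ [13], so it can increase the rates in Eq. (C2) by a factor of up to about two. This is too little to remove the discrepancy found in Sec. III C.

## Appendix D: Solution of the master equation

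Let $\varrho=\mathrm{Tr}_{\rm el}\,\rho$ and $\rho_e=\langle e|\rho|e\rangle$, both of which are nuclear operators. Take an initial state that commutes with $I_z^2$, such as any $|m_I\rangle$. Equation (6) preserves this property, so the $I_z^2$ terms drop out.

Because $\mathcal L_t$ preserves the electronic trace, the partial trace of Eq. (6) is

$$
\dot\varrho=-i(K\rho_e-\rho_eK^\dagger).\tag{D1}
$$

Define $R=\int_0^\infty\rho_e\,dt$. This integral converges because $\ell\,\mathrm{Tr}R\le1$. Complete shelving means $\varrho(\infty)=0$, so integrating Eq. (D1) gives

$$
i(KR-RK^\dagger)=\varrho(0).\tag{D2}
$$

The drive no longer appears. Since $K$ is diagonal in the Cartesian basis,

$$
R_{XX}=\frac{\varrho_{XX}(0)}{\ell+s_+},\quad R_{YY}=\frac{\varrho_{YY}(0)}{\ell+s_-},\quad
R_{ZZ}=\frac{\varrho_{ZZ}(0)}{\ell+s_++s_-},\quad R_{XY}=\frac{\varrho_{XY}(0)}{\bar\ell+2iQ}.
$$

The shelved populations are those of $\sum_jJ_jRJ_j^\dagger$. Terms linear in $I_{x,y}$ connect $m_I=0$ with $m_I=\pm1$ and do not contribute to populations. We may therefore use

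$$
\ell R+s_+I_yRI_y+s_-I_xRI_x.
$$

For the initial state $|+1\rangle$ we have $\varrho_{XX}=\varrho_{YY}=1/2$ and $\varrho_{XY}=-i/2$. Then

$$
p_1=s_+R_{XX}+s_-R_{YY},\qquad p_2=\ell\big[\tfrac12(R_{XX}+R_{YY})+\mathrm{Im}\,R_{XY}\big].
$$

The initial state $|-1\rangle$ gives the same values. For the initial state $|0\rangle$, each of $|\pm1\rangle$ receives $(s_++s_-)R_{ZZ}/2$. This proves Eq. (7).

**Orbital hopping.** Add the undriven branch $e'$, with hopping rates $k$ for $e\to e'$ and $k'$ for the reverse. Put $d=\bar\ell+2iQ$, and define $d'$ likewise for $e'$ in the same frame. For the $XY$ element, the trace equation and the equation for $e'$ integrate to

$$
\varrho_{XY}(0)=d\,R_{XY}+d'R'_{XY},\qquad R'_{XY}=\frac{k\,R_{XY}}{\Gamma+k'+d'}.
$$

The diagonal elements obey the same equations with $d$ and $d'$ replaced by the corresponding shelving rates. The solution is again independent of the drive, and $|R'_{XY}/R_{XY}|\le k/\Gamma$.

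**Bound in a field.** Terms proportional to $I_z$ do not change the populations of $m_I$. Let

$$
\kappa=\langle-1|K|+1\rangle=-Q+\tfrac i4(s_+-s_-).
$$

In the $m_I=\pm1$ basis,

$$
\dot\varrho_{--}=-\bar\ell\,(\rho_e)_{--}+2\,\mathrm{Im}\big[\kappa\,(\rho_e)_{+-}\big].
$$

Start in $|+1\rangle$ and integrate up to any time $t$. The resulting $R$ is positive semidefinite, so $|R_{+-}|^2\le R_{++}R_{--}$. Therefore

$$
0\le\varrho_{--}(t)\le-\bar\ell R_{--}+2|\kappa|\sqrt{R_{++}R_{--}}.
$$

Hence $R_{--}/R_{++}\le4|\kappa|^2/\bar\ell^{\,2}$. The shelved populations are $\ell R_{--}$ and $\ell R_{++}$, which proves Eq. (9).

## Appendix E: Incoherent pumping

In this appendix $s_\pm=0$. Each laser drives absorption and stimulated emission at a constant rate.

**One laser in an axial field.** Let the pumping rate be $\gamma$. Let $\omega_gI_z$ and $\omega_eI_z$ be the effective nuclear Zeeman terms in the two levels, including their hyperfine corrections.

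We describe the $m_I=\pm1$ doublet by time-integrated Bloch vectors $\mathbf R_g$ and $\mathbf R_e$. The initial Bloch vector is $\hat z$, the coupling $Q$ defines $\hat x$, and $R^\perp=R^x+iR^y$. The ground-level equation and the trace equation give

$$
(\gamma-2i\omega_g)R_g^\perp=(\gamma+\Gamma)R_e^\perp,
$$

$$
2i\omega_gR_g^\perp+(2i\omega_e-\ell)R_e^\perp=2iQR_e^z,\qquad \ell R_e^z-2QR_e^y=1.
$$

With $p_2=(1-\ell R_e^z)/2$, the solution is

$$
p_2=\frac{y}{2(1+y)},\qquad
y=\frac{4Q^2}{\ell}\,\mathrm{Re}\Big\{\Big[\ell-2i\omega_e-\frac{2i\omega_g(\gamma+\Gamma)}{\gamma-2i\omega_g}\Big]^{-1}\Big\}.\tag{E1}
$$

The square bracket has real part at least $\ell$, so in this model the field can only reduce $p_2$. At zero field Eq. (E1) reduces to Eq. (8).

**Two lasers at zero field.** Pump branch $j=a,b$ at rate $\gamma_j$. Put $\Gamma_j=\gamma_j+\Gamma+\ell_j$ and $f_j=\gamma_j/\Gamma_j$. The mean photon number is $n=\Gamma\sum_jf_j/\sum_jf_j\ell_j$.

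The integrated $XY$ elements satisfy

$$
R_j=\frac{\gamma_jR_g}{\Gamma_j+2iQ_j},\qquad\varrho_{XY}(0)=\sum_j(\ell_j+2iQ_j)R_j.
$$

The shelved coherence is $\sum_j\ell_jR_j$. It follows that $p_2=\tfrac12\mathrm{Re}\,[U/(U+U')]$, where

$$
U=\sum_j\frac{2iQ_jf_j\Gamma_j}{\Gamma_j+2iQ_j},\qquad U'=\sum_j\frac{\ell_jf_j\Gamma_j}{\Gamma_j+2iQ_j}.
$$

Condition (10) means $\sum_jf_jQ_j=0$, and it implies $\sum_jf_jQ_j^2=|Q_aQ_b|\sum_jf_j$. Subtracting $2i\sum_jf_jQ_j=0$ from $U$ gives

$$
U=\sum_j\frac{4f_jQ_j^2}{\Gamma_j+2iQ_j}.
$$

Thus $\mathrm{Re}\,U\ge0$ and $|U|\le4|Q_aQ_b|\sum_jf_j/\Gamma$. Also,

$$
\mathrm{Re}\,U'\ge\frac{\sum_jf_j\ell_j}{1+4\max_jQ_j^2/\Gamma^2}.
$$

The inequality $p_2\le|U|/(2\,\mathrm{Re}\,U')$ now yields Eq. (11).
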